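\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\eps{\varepsilon}
\def\rme{\mathrm{e}}

\begin{document}

\title[Small sums of powers]{Small sums of powers of algebraic numbers and fractional parts of powers of Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective lower bound, quasi-polynomial in the exponents, for a sum of any number of power products of algebraic numbers. It holds outside an exceptional set of polylogarithmic size. We apply it to all non-degenerate linear recurrences and to the distance from the powers of a Salem number to the integers.
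\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\|x\|$ stands for the distance from the real number $x$ to $\Z$. If $\alpha>1$ is algebraic and none of its powers is a Pisot number, one expects $\|\alpha^n\|$ to exceed a fixed negative power of $n$. The known lower bounds are exponentially small. Mahler \cite{Mah} for rational $\alpha$, and Corvaja and Zannier \cite{CZ} in general, obtained $\|\alpha^n\|>\rme^{-\eps n}$ beyond a threshold which their proofs do not compute. The effective estimates of Baker and Coates \cite{BaCo} and of Bugeaud \cite{Bu21} save a small power on Liouville's inequality.

Behind these results lie two theorems on sums of power products. Let $\K$ be $\C$ or a finite extension of $\Q_p$, with its usual absolute value $|\cdot|_v$. Fix nonzero algebraic numbers $\gamma_1,\ldots,\gamma_g$ in $\K$ and put
$$
\Gamma(N)=\{\gamma_1^{b_1}\cdots\gamma_g^{b_g} : b_i\in\Z,\ |b_i|\le N\}.
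$$
The first theorem is due to Baker and Feldman in the complex case, see \cite[Theorem 3.1]{Ba}. For the $p$-adic case, see \cite{Yu} or \cite[Chapter 2]{Bu18}.

\begin{theorem}\label{Baker}
Let $\lambda_1,\ldots,\lambda_m$ in $\K$ be logarithms of algebraic numbers. There is an effectively computable $c$ such that, for $N\ge2$, every nonzero sum $b_1\lambda_1+\cdots+b_m\lambda_m$ with integers $|b_i|\le N$ has absolute value at least $N^{-c}$.
\end{theorem}

It gives $|x_1-x_2|_v\ge N^{-c}\max\{|x_1|_v,|x_2|_v\}$ for distinct $x_1,x_2$ in $\Gamma(N)$. For longer sums we have the following consequence of the Subspace Theorem, found by Evertse \cite{Ev} and by van der Poorten and Schlickewei \cite{PS}.

\begin{theorem}\label{EPS}
Let $a_1,\ldots,a_s$ in $\K$ be algebraic and let $\eps>0$. If $N$ is large enough, then
$$
|a_1x_1+\cdots+a_sx_s|_v\ge \rme^{-\eps N}\max_j|a_jx_j|_v
$$
for all $x_1,\ldots,x_s$ in $\Gamma(N)$ for which no subsum vanishes.
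\end{theorem}

Thus, on passing from two terms to three, a polynomial and effective bound gives way to an exponential and ineffective one. The quantitative Subspace Theorem \cite{EF} bounds the number of exceptional subspaces by a power of $1/\eps$, which is of no help when $\eps$ is about $(\log N)/N$. The recent method of \cite{OA}, extended in \cite{Chu}, sharpens the exponent in Theorem \ref{Baker}, but this again concerns two terms.

Our aim is to show that a bound nearly as strong as Baker's holds for any number of terms, once a very small set is removed.

\begin{theorem}\label{Main}
Let $s\ge2$. There is an effectively computable $C$, depending only on $\K,\gamma_1,\ldots,\gamma_g$ and $s$, such that the following holds for all $a_1,\ldots,a_s$ in $\K$ and all $N\ge3$.

{\rm (i)} There is a set $\cE$ of at most $(\log N)^C$ numbers such that
\begin{equation}\label{main}
|a_1x_1+\cdots+a_sx_s|_v\ge \exp\bigl(-(\log N)^C\bigr)\max_j|a_jx_j|_v
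\end{equation}
for all $x_1,\ldots,x_s$ in $\Gamma(N)$ having no quotient $x_i/x_j$, $i\ne j$, in $\cE$.

{\rm (ii)} Let $0<\eps<1$. The same is true with $N^{-(2/\eps)^C}$ in place of the exponential factor in \eqref{main}, for a set $\cE$ of at most $N^{\eps}(\log N)^C$ numbers.
\end{theorem}

The coefficients need not be algebraic, and $C$ does not depend on them. As an illustration, for a suitable $C$ we have
$$
|2^a+3^b-5^c|\ge \exp\bigl(-(\log N)^C\bigr)\max\{2^a,3^b,5^c\}
$$
for all but $(\log N)^C$ triples of positive integers up to $N$. Indeed, a quotient determines two of the exponents, and Theorem \ref{Baker} leaves $O(\log N)$ values for the third.

For linear recurrences with algebraic terms, effective lower bounds with a polynomial loss are known when at most three roots have maximal modulus \cite{MST}. Our next result has no restriction on the number of such roots.

\begin{theorem}\label{LRS}
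Let $u_n=P_1(n)\alpha_1^n+\cdots+P_s(n)\alpha_s^n$, where the $P_j$ are nonzero complex polynomials and the $\alpha_j$ are algebraic, with $|\alpha_1|\ge\cdots\ge|\alpha_s|>0$. Assume that no $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity. Then
$$
|u_n|\ge|\alpha_1|^n\exp\bigl(-(\log n)^C\bigr)
$$
for all but $O((\log N)^C)$ positive integers $n\le N$. For every $\eps>0$, we have $|u_n|\ge|\alpha_1|^n n^{-A}$ for all but $O(N^\eps)$ positive integers $n\le N$. The numbers $C$ and $A$ are effectively computable from the $\alpha_j$, the degrees of the $P_j$ and, for $A$, from $\eps$.
\end{theorem}

After splitting $n$ into residue classes, this covers the Frobenius traces studied by Bombieri and Katz \cite{BoKa}.

We now return to fractional parts. Recall that a Salem number is a real algebraic integer $\alpha>1$ whose other conjugates lie in the closed unit disc, at least one being on its boundary.

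\begin{theorem}\label{Salem}
Let $\alpha$ be a Salem number. There is an effectively computable $C=C(\alpha)$ such that, for every real $\beta$ and every $N\ge3$, we have
$$
\|\alpha^n-\beta\|\ge\exp\bigl(-(\log n)^C\bigr)
$$
for all but at most $(\log N)^C$ positive integers $n\le N$. For every $\eps>0$, there is an effectively computable $A=A(\alpha,\eps)$ such that $\|\alpha^n-\beta\|\ge n^{-A}$ for all but at most $AN^\eps$ positive integers $n\le N$.
\end{theorem}

In this generality an infinite exceptional set is unavoidable. The powers of a Salem number are dense modulo one \cite{Sa}, so Baire's theorem provides a $\beta$ with $\|\alpha^n-\beta\|<\rme^{-n}$ infinitely often. For $\beta=0$, and in Theorem \ref{LRS} with algebraic coefficients, one expects only finitely many exceptions. We do not prove this. In particular, we do not show that the exponent $\nu_{\rm eff}(\alpha)$ of \cite{Bu21} vanishes for Salem numbers. Nor do we obtain anything on $\|(3/2)^n\|$ or $\|\rme^n\|$, since our method needs the nearest integer to be a sum of boundedly many power products.

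The Subspace Theorem plays no part in the proofs. We lower the dimension step by step with auxiliary hypersurfaces, as in the work of Bombieri and Pila \cite{BoPi} and of Pila and Wilkie \cite{PW}, and we construct them by the box principle, as Wilkie does in \cite{Wi}. Polylogarithmic bounds for rational points lying exactly on a transcendental set are due to Binyamini and Novikov \cite{BiNo}. The closest earlier result known to us is that of Habegger \cite{Ha}, who counts rational points near a definable set and deduces that very small sums of roots of unity are rare. These theorems discard the algebraic part of the set, whereas the sets arising here are typically unions of lines. Our auxiliary function is a polynomial in the small sum itself, and the main step consists in dividing it by a power of that sum. For this we turn a zero estimate into an inequality by an arithmetic Nullstellensatz. This device goes back to Brownawell \cite{Br} and was used for counting by Binyamini \cite{Bi}.

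\section{Proofs}

We put $p=1$ when $\K=\C$. We write $|\cdot|$ for the ordinary absolute value and for the maximum norm of a rational vector. Thus $|b|^{-1}\le|b|_v\le|b|$ for every nonzero integer $b$, and $|m!|_v\ge p^{-m}$. The length of a rational polynomial is the sum of the ordinary absolute values of its coefficients. The letter $c$ denotes effectively computable positive constants which depend only on the fixed data and may vary from one occurrence to the next. Numbered constants keep their values and are taken to be integers.

The three theorems rest on the following counting statement.

\begin{proposition}\label{Count}
Let $s\ge2$ and $\delta\ge0$ be integers. Let $\chi_1,\ldots,\chi_s:\Z^g\to\K^*$ be homomorphisms with algebraic values, such that $\chi_s=1$ and $(\chi_1,\ldots,\chi_s)$ is injective. There is an effectively computable $C_0$, depending only on these data, with the following property. Let $H\ge R\ge2$ and $\omega=2\log H/\log R$. Let $P_1,\ldots,P_s$ be polynomials over $\K$ in $g$ variables, of degree at most $\delta$, whose coefficients have absolute value at most $H$. Put
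$$
F_J(n)=\sum_{j\in J}P_j(n)\chi_j(n),\qquad F=F_{\{1,\ldots,s\}}.
$$
Then at most $(R\log H)^{C_0}$ points $n$ in $\Z^g$ satisfy
$$
|n|\le H,\quad H^{-1}\le|\chi_j(n)|_v\le H,\quad |F_J(n)|_v\ge H^{-1},\quad |F(n)|_v\le H^{-\omega^{C_0}}
$$
for all $j$ and all nonempty proper subsets $J$ of $\{1,\ldots,s\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $2\le R\le N$ and $\omega_0=2\log N/\log R\ge2$. For a large constant $b$, define $H_1<\cdots<H_s$ by $\log H_k=\omega_0^{b^k}\log N$. Call a nonempty set $J$ of indices small if
$$
\Bigl|\sum_{j\in J}a_jx_j\Bigr|_v<H_{|J|}^{-1}\max_{j\in J}|a_jx_j|_v.
$$
Suppose that $\{1,\ldots,s\}$ is small and take a minimal small set. It has $k\ge2$ elements. At the cost of a bounded factor in the count, we assume that it is $\{1,\ldots,k\}$ and that its largest term is $a_kx_k$. Put $\xi_j=a_jx_j/(a_kx_k)$.

For $j<k$, the set obtained by deleting $j$ is not small, so $|\xi_j|_v\ge H_{k-1}^{-1}-H_k^{-1}$. Using minimality again, we get
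\begin{equation}\label{minimal}
H_{k-1}^{-2}\le|\xi_j|_v\le1,\qquad \Bigl|\sum_{j\in J}\xi_j\Bigr|_v\ge H_{k-1}^{-3},\qquad |\xi_1+\cdots+\xi_k|_v<H_k^{-1},
\end{equation}
for $j\le k$ and every nonempty proper subset $J$ of $\{1,\ldots,k\}$.

Let $\Gamma_0$ be a free subgroup of finite index in the group generated by the $\gamma_i$. The tuples $(\xi_1,\ldots,\xi_{k-1})$ fall into boundedly many classes modulo $\Gamma_0^{k-1}$. Fix one tuple $(\xi_j^0)$ satisfying \eqref{minimal} in a given class. The others have the form $(\xi_j^0\chi_j(n))$ with $|n|\le cN$, where $\Gamma_0^{k-1}$ is identified with a power of $\Z$ and $\chi_j$ is its $j$-th projection. We apply Proposition \ref{Count} with $\chi_k=1$, $P_j=\xi^0_j$ and $H=H_{k-1}^3$. Here $\omega=3\omega_0^{b^{k-1}+1}$, so $H^{\omega^{C_0}}\le H_k$ if $b$ is large enough. Since $\omega_0\le3\log N$, the quotient $x_1/x_k$ takes at most $(R\log N)^c$ values.

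Hence, for some effective $C_1\ge1$, inequality \eqref{main} holds with the factor $N^{-\omega_0^{C_1}}$ and a set $\cE$ of at most $(R\log N)^{C_1}$ elements. The choice $R=2$ gives (i), and the choice $R=\max\{2,N^{\eps/C_1}\}$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{LRS}]
Let $\delta$ bound the degrees of the $P_j$. For $N$ large and $\sqrt N<n\le N$, we have $N^{-1}\le|P_j(n)|\le N^{\delta+1}$. We keep the above notation, with the terms $P_j(n)\alpha_j^n$ in place of $a_jx_j$.

If $|u_n|<|\alpha_1|^n/(NH_s)$, then $\{1,\ldots,s\}$ is small, and \eqref{minimal} holds after renumbering. Put $\chi_j(n)=(\alpha_j/\alpha_k)^n$, so that $P_j(n)\chi_j(n)=P_k(n)\xi_j$. The map $\chi_1$ is injective. If $b$ is large in terms of $\delta$ and $C_0$, then Proposition \ref{Count} applies with $H=H_{k-1}^4$ and leaves at most $(R\log N)^c$ values of $n$. It remains to make the same two choices of $R$, with $\eps/2$ in place of $\eps$, to note that $N<n^2$, and to sum over the ranges with upper ends $N,N^{1/2},N^{1/4},\ldots$
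\end{proof}

\begin{proof}[Proof of Theorem \ref{Salem}]
Let $\alpha_2,\ldots,\alpha_d$ be the other conjugates of $\alpha$. None of them is a root of unity. Neither is a quotient of two of them, since an automorphism would turn $\alpha_i^m=\alpha_j^m$ into $\alpha^m=\alpha_l^m$ with $l\ge2$. We may assume that $0\le\beta<1$. As the trace of $\alpha^n$ is an integer, we have
$$
\|\alpha^n-\beta\|=|\alpha_2^n+\cdots+\alpha_d^n+(\beta-k)\cdot 1|
$$
for an integer $k$ with $|k|\le d$. The largest term has modulus at least $1$, and any quotient of two of the numbers $\alpha_2^n,\ldots,\alpha_d^n,1$ determines $n$. We apply Theorem \ref{Main} for each $k$ and sum over the same ranges as in the preceding proof.
\end{proof}

The proof of Proposition \ref{Count} uses two results of commutative algebra. The first one is due to Chardin \cite{Cha}.

\begin{lemma}\label{Hilb}
Let $Y\subset\C^r$ be an algebraic set of pure dimension $k$. The restrictions to $Y$ of the polynomials of degree at most $B$ form a space of dimension at most $\binom{B+k}{k}\deg Y$.
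\end{lemma}

The second one is \cite[Theorem 1]{KPS}. The height of an integer polynomial is the logarithm of the largest absolute value of its coefficients.

\begin{lemma}\label{Null}
Let $f_1,\ldots,f_m$ be integer polynomials in $n$ variables, of degree at most $d$ and height at most $h$, with no common complex zero. There are integer polynomials $g_i$ of degree at most $4nd^n$ such that $g_1f_1+\cdots+g_mf_m$ is a nonzero integer. This integer and the $g_i$ can be taken of height at most
$$
4n(n+1)d^n\bigl(h+\log m+(n+7)d\log(n+1)\bigr).
$$
\end{lemma}

We first put Proposition \ref{Count} in a local form. Set $\eta=1/(4sp)$. The annulus $H^{-1}\le|x|_v\le H$ is a union of at most $(R\log H)^c$ pieces, in each of which every quotient of two elements is $\rme^\lambda$ with $|\lambda|_v\le\eta/R$. It is therefore enough to bound by $\omega^c$ the number of solutions $n$ for which each $\chi_j(n)$ lies in a prescribed piece. Let $n_0$ be one of them.

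Let $\Lambda$ be the group of tuples $(n,\lambda_1,\ldots,\lambda_{s-1})$ in $\Z^g\times\K^{s-1}$ such that $\rme^{\lambda_j}=\chi_j(n)$. In the $p$-adic case we also require $|\lambda_j|_v\le\eta$. This group is free of finite rank, and we identify it with $\Z^r$. Then $n$ and $\lambda_j=\ell_j(w)$ are linear functions of $w\in\Z^r$, and the coefficients of the forms $\ell_j$ are logarithms of algebraic numbers. Put $\ell_s=0$. The injectivity assumption implies that
\begin{equation}\label{inj}
\hbox{$\ell_1(w),\ldots,\ell_s(w)$ are not all equal if $w\in\Q^r$ is nonzero.}
\end{equation}

For each solution $n$ under consideration, $n-n_0$ comes from a point $w$ with $|w|\le cH$ and $|\ell_j(w)|_v\le\eta/R$. We regard $\chi_j(n_0)P_j(n)$ as a polynomial in $w$, call it $P_j$ again, and replace $H$ by a fixed power of itself, which multiplies $\omega$ by a constant. From now on,
$$
F_J=\sum_{j\in J}P_j\,\rme^{\ell_j},
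$$
where $P_j\in\K[X_1,\ldots,X_r]$ has degree at most $\delta$ and coefficients of absolute value at most $H$. Call $w\in\Z^r$ \emph{admissible} if
$$
|w|\le H,\qquad|\ell_j(w)|_v\le\eta/R,\qquad|F_J(w)|_v\ge H^{-1}
$$
for all $j$ and all nonempty proper $J$. We must show that, for some $c$, at most $\omega^c$ admissible points satisfy $|F(w)|_v\le H^{-\omega^c}$.

Let $\Delta\ge2$ be an integer. A \emph{cell} of dimension $k$ and complexity $\Delta$ is a set
$$
Z=\{z\in\C^r: Q_1(z)=\cdots=Q_{r-k}(z)=0,\ W(z)\ne0\},\qquad W=\det\Bigl(\frac{\partial Q_j}{\partial X_i}\Bigr)_{j,\ i\notin I},
$$
where $I$ is a set of $k$ indices and the $Q_j$ are integer polynomials of degree at most $\Delta$ and length at most $H^\Delta$. In particular $\C^r$ is a cell, with $W=1$. The Zariski closure of a nonempty cell is defined over $\Q$, has pure dimension $k$ and, by B\'ezout's theorem, has degree at most $\Delta^r$.

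For $\rho>0$ and a series $f=\sum_{m\in\Z}f_mt^m$ over $\K$, put $[f]_\rho=\sum|f_m|_v\rho^m$. The series for which this sum is finite form a Banach algebra. The next lemma allows us to divide by $F$.

\begin{lemma}\label{Div}
There are constants $c_1,c_2$ with the following property. Let $w$ be an admissible point of a cell $Z$ of positive dimension and complexity $\Delta$, and put $\rho=H^{-c_1\Delta}$. There is a germ of curve $z(t)\in\Q[[t]]^r$ in $Z$, with $z(0)=w$, such that
\begin{equation}\label{size}
[z_i]_\rho\le2H,\qquad[\ell_j(z)]_\rho\le2\eta/R
\end{equation}
for all $i,j$, and such that
\begin{equation}\label{div}
|f(0)|_v\le H^{a\Delta^{c_2}}\,[F(z)^af]_\rho
\end{equation}
for every integer $a\ge0$ and every $f\in\K[[t]]$ with $[f]_\rho$ finite.
\end{lemma}

\begin{proof}
\emph{The curve.} Choose $i_0$ in $I$. By Cramer's rule, the $Q_j$ are annihilated by a derivation $\cD=\sum V_i\,\partial/\partial X_i$, where $V_{i_0}=W$, where $V_i=0$ for the other $i$ in $I$, and where the remaining $V_i$ are, up to sign, minors of the Jacobian matrix. These integer polynomials have degree at most $r\Delta$ and length at most $H^{c\Delta}$. Let
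$$
z(t)=w+y(t),\qquad y(t)=\sum_{m\ge1}y_mt^m,
$$
be the solution of $W(z)z'=V(z)$ with $z(0)=w$. It lies in $Z$, and $y_1\ne0$. Its Zariski closure $\cC$ is an irreducible curve of degree at most $\Delta^r$, on which $t$ is a local parameter at $w$. Consequently,
\begin{equation}\label{bez}
\operatorname{ord}_{t=0}B(z)\le\Delta^r\deg B
\end{equation}
for every complex polynomial $B$ which is not identically zero on $\cC$.

The $m$-th derivative of $z$ is $V^{[m]}(z)/W(z)^{2m-1}$, where
$$
V^{[1]}=V,\qquad V^{[m+1]}=W\cD V^{[m]}-(2m-1)V^{[m]}\cD W.
$$
By induction, the entries of $V^{[m]}$ have degree at most $2r\Delta m$ and length at most $m!\,H^{c\Delta m}$. Since $W(w)$ is a nonzero integer and $|W(w)|\le H^{c\Delta}$, we obtain
\begin{equation}\label{coef}
m!\,W(w)^{2m}y_m\in\Z^r,\qquad|y_m|\le H^{c\Delta m},\qquad|y_m|_v\le H^{c\Delta m}.
\end{equation}
As $R\le H$, this gives \eqref{size} for $c_1$ large enough. It follows that $[\rme^{\ell_j(z)}]_\rho\le2$ and $[F(z)]_\rho\le H^c$.

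\emph{Grouping the terms.} Declare $i$ and $j$ equivalent if $\ell_i(y)=\ell_j(y)$, and let $J_1,\ldots,J_h$ be the classes. We have $h\ge2$, by \eqref{inj} applied to $y_1$. Let $\lambda_\nu$ be one of the forms $\ell_j$ with $j\in J_\nu$. Then
\begin{equation}\label{Phi}
F(z)=\sum_{\nu=1}^hA_\nu(y)\exp\lambda_\nu(y)=\sum_{m\ge0}\Phi_mt^m,
\end{equation}
where $A_\nu(Y)=\sum_{j\in J_\nu}\rme^{\ell_j(w)}P_j(w+Y)$ has coefficients of absolute value at most $H^c$.

By \eqref{bez} for $\deg B=1$, the rational vectors $y_m$ with $m\le\Delta^r$ span all the $y_m$. Thus, for $\nu\ge2$, there is $m_\nu\le\Delta^r$ with $(\lambda_\nu-\lambda_1)(y_{m_\nu})\ne0$. Put
$$
\Psi=A_1(0)\prod_{\nu=2}^h(\lambda_\nu-\lambda_1)(y_{m_\nu}).
$$
The first factor is $F_{J_1}(w)$, and $w$ is admissible. To the other factors we apply Theorem \ref{Baker}, after clearing denominators by \eqref{coef}. This yields
\begin{equation}\label{Psi}
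|\Psi|_v\ge H^{-\Delta^c}.
\end{equation}

\emph{A zero estimate.} We now keep $y$ fixed and view the coefficients of the polynomials $A_\nu$ and of the forms $\lambda_\nu$ as indeterminates. Their number is bounded, and $\Psi$ and the $\Phi_m$ become rational polynomials in them. Put
$$
M=s+2^s(\delta+r\Delta)\Delta^r.
$$
We claim that $\Phi_0,\ldots,\Phi_M$ do not all vanish at a complex point where $\Psi\ne0$.

At such a point, the series $\sum\Phi_mt^m$ is the restriction to $z(t)$ of a function $\Phi=\sum_{\nu\le h}B_\nu\rme^{\lambda_\nu}$, where the $B_\nu$ are polynomials of degree at most $\delta$. On $\cC$, the polynomial $B_1$ is not identically zero, and $\lambda_\nu-\lambda_1$ is not constant for $\nu\ge2$. If $B_h$ vanishes on $\cC$, we drop the last term. Otherwise, we replace $\Phi$ by
$$
B_h\cD\Phi-(\cD B_h+B_h\cD\lambda_h)\Phi=\sum_{\nu<h}B_\nu^*\rme^{\lambda_\nu},
$$
where
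$$
B_\nu^*=B_h\cD B_\nu-B_\nu\cD B_h+B_\nu B_h\cD(\lambda_\nu-\lambda_h).
$$
If $B_1^*$ vanished on $\cC$, then $d(\lambda_1-\lambda_h)=d\log(B_h/B_1)$ on the smooth projective model of $\cC$. This is impossible, because the left side has a pole of order at least two, while the right side has only simple poles.

Each such step lowers the order at $t=0$ by at most one, and replaces a bound $b$ for the degrees by $2b+r\Delta$. After $h-1$ steps we reach $B\rme^{\lambda_1}$, where $B$ is not identically zero on $\cC$ and has degree at most $2^s(\delta+r\Delta)$. The claim now follows from \eqref{bez}.

\emph{A large Taylor coefficient.} Let $U$ be one more indeterminate. The polynomials $\Phi_0,\ldots,\Phi_M$ and $1-U\Psi$ have no common complex zero, and their degrees are at most $M+1$. With $q=M!\,W(w)^{2M}$, multiplication by $M!\,q^M$ turns them into integer polynomials. By \eqref{coef}, these have height at most $\Delta^c\log H$. Lemma \ref{Null} therefore gives an identity
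$$
e=g_0\Phi_0+\cdots+g_M\Phi_M+g_{M+1}(1-U\Psi),
$$
where $e$ is a nonzero integer with $|e|\le H^{\Delta^c}$, and the $g_m$ are integer polynomials of degree at most $\Delta^c$ and length at most $H^{\Delta^c}$.

We give the indeterminates their actual values in $\K$ and take $U=1/\Psi$. By \eqref{Psi}, all these values have absolute value at most $H^{\Delta^c}$. Since $|e|_v\ge|e|^{-1}$, some coefficient in \eqref{Phi}, of index $m_0\le M$, is at least $H^{-\Delta^c}$ in absolute value. Hence there is a number $K=H^{\Delta^c}$ such that
\begin{equation}\label{large}
|\Phi_{m_0}|_v\,\rho^{m_0}\ge K^{-1},\qquad|\Phi_m|_v\,\rho^m\le K\quad(m\ge0).
\end{equation}

\emph{Division.} For $0<\sigma\le\rho/(2K^2)$, let $m(\sigma)$ be the least index at which $|\Phi_m|_v\sigma^m$ is maximal. It is a nondecreasing function of $\sigma$, and it is at most $M$ by \eqref{large}. So it takes the same value $m$ at two consecutive ones among the $M+2$ radii $25^{-i}\rho/(2K^2)$, $0\le i\le M+1$. If $\sigma$ is the geometric mean of these two radii, then
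$$
|\Phi_j|_v\sigma^j\le5^{-|j-m|}|\Phi_m|_v\sigma^m\qquad(j\ge0).
$$
Thus $F(z)=\Phi_mt^m(1+u)$ with $[u]_\sigma\le1/2$. Moreover,
$$
|\Phi_m|_v\sigma^m\ge|\Phi_{m_0}|_v\sigma^{m_0}\ge K^{-1}(\sigma/\rho)^M\ge H^{-\Delta^c}.
$$
Therefore $F(z)$ is invertible for the norm $[\,\cdot\,]_\sigma$, and its inverse has norm at most $H^{\Delta^{c_2}}$. Since $|f(0)|_v\le[f]_\sigma$ and $[F(z)^af]_\sigma\le[F(z)^af]_\rho$, we obtain \eqref{div}.
\end{proof}

\begin{lemma}\label{Desc}
There is a constant $c_3$ with the following property. Let $Z$ be a cell of dimension $k\ge1$ and complexity $\Delta\ge\omega$. The admissible points $w$ of $Z$ with $|F(w)|_v\le H^{-\Delta^{c_3}}$ lie in at most $\Delta^{c_3}$ cells of dimension $k-1$ and complexity $\Delta^{c_3}$.
\end{lemma}

\begin{proof}
We may assume that $Z$ has admissible points. For each of them, let $z_w$ be the curve given by Lemma \ref{Div}. For an exponential polynomial $G$ in $X_1,\ldots,X_r,\rme^{\ell_1},\ldots,\rme^{\ell_s}$, we write $[G]=\max_w[G(z_w)]_\rho$.

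Let $D\ge L\ge2$ be integers, to be fixed below. Consider the functions
$$
G=G_0+G_1F+\cdots+G_{L-1}F^{L-1},
$$
where the $G_a$ are polynomials of degree at most $D$ in the $k$ variables $X_i$, $i\in I$, with integer coefficients in $[0,H^D]$. There are more than $H^{DL\binom{D+k}{k}}$ choices for $(G_0,\ldots,G_{L-1})$.

On expanding the powers of $F$, we get $G=\sum_\mu E_\mu\rme^{\mu\cdot\ell}$. Here $\mu$ runs over the $s$-tuples of nonnegative integers of sum less than $L$, and the $E_\mu$ are polynomials of degree at most $D+\delta L$. By \eqref{size}, both $[G]$ and $\sum_\mu[E_\mu]$ are at most $H^{c_4D}$, with $c_4$ independent of $L$ and $D$.

Let $\widetilde G$ be the polynomial obtained by replacing each $\rme^{\mu\cdot\ell}$ by $\sum_{m<T}(\mu\cdot\ell)^m/m!$, where
$$
T=\lceil(c_4+r+5)\,\omega D\rceil\ge6L.
$$
By \eqref{size}, we have $[\mu\cdot\ell]\le L/R$ in the complex case and $[\mu\cdot\ell]\le1/(2pR)$ in the $p$-adic case. In both cases $[(\mu\cdot\ell)^m/m!]\le(2R)^{-m}$ for $m\ge T$. Since $R^\omega=H^2$, we deduce that
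$$
[G-\widetilde G]\le H^{c_4D}R^{-T}\le H^{-(r+5)D},\qquad\deg\widetilde G\le c\,\omega D.
$$

The seminorm $[\,\cdot\,]$ is zero on the rational polynomials which vanish on $Z$. By Lemma \ref{Hilb}, the polynomials over $\K$ of degree at most $c\,\omega D$, taken modulo those of seminorm zero, form a normed space of dimension at most
$$
d=c\,\Delta^{2r}\binom{D+k}{k}.
$$
The $\widetilde G$ lie in its ball of radius $2H^{c_4D}$. A comparison of Haar measures shows that this ball contains at most $H^{cDd}$ points at mutual distances greater than $H^{-(r+5)D}$. We take $L=\Delta^{c_5}$, with $c_5$ so large that the number of choices exceeds this bound, and then $D=L\Delta^{c_2}$. Subtracting two close choices, we find a function $G$ of the above shape with
$$
[G]\le3H^{-(r+5)D}\le H^{-(r+4)D},
$$
where now the $G_a$ are not all zero and have integer coefficients in $[-H^D,H^D]$.

Let $a$ be the least index with $G_a\ne0$, and write $G=F^aG^*$ with $G^*=G_a+G_{a+1}F+\cdots$. Let $w$ be an admissible point of $Z$. By \eqref{div} applied to $f=G^*(z_w)$, we have
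$$
|G^*(w)|_v\le H^{L\Delta^{c_2}}[G]\le H^{-(r+3)D}.
$$
Each $G_b(w)$ is an integer with $|G_b(w)|\le(D+1)^rH^{2D}\le H^{(r+2)D}$. Assume that $|F(w)|_v\le H^{-(2r+6)D}$. Then
$$
|G_a(w)|_v\le|G^*(w)|_v+LH^{(r+2)D}|F(w)|_v\le2H^{-(r+3)D}<H^{-(r+2)D},
$$
and this forces $G_a(w)=0$.

Take a partial derivative of $G_a$ of least order among those which do not vanish at $w$. It has the form $\partial Q/\partial X_i$, where $i\in I$ and where $Q$ is $G_a$ or one of its partial derivatives, with $Q(w)=0$. We add $Q$ to the equations of $Z$ and remove $i$ from $I$. As $Q$ involves only the variables indexed by $I$, the new Jacobian determinant is $\pm W\,\partial Q/\partial X_i$, which is nonzero at $w$. Thus $w$ lies in a cell of dimension $k-1$. There are at most $r(D+1)^r$ pairs $(Q,i)$, and $Q$ has degree at most $D$ and length at most $D^D(D+1)^rH^D$. Since $D$ is a fixed power of $\Delta$, the lemma follows.
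\end{proof}

\begin{proof}[Proof of Proposition \ref{Count}]
We start from the cell $\C^r$, with complexity $\lceil\omega\rceil$, and apply Lemma \ref{Desc} $r$ times. For a suitable $c$, the admissible points with $|F(w)|_v\le H^{-\omega^c}$ lie in at most $\omega^c$ cells of dimension zero and complexity at most $\omega^c$. Each of these cells has at most $\omega^{cr}$ points. This is the local statement to which the proposition was reduced.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BaCo} A. Baker and J. Coates, \emph{Fractional parts of powers of rationals}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 269--279.

\bibitem{Bi} G. Binyamini, \emph{Point counting for foliations over number fields}, Forum Math. Pi 10 (2022), e6.

\bibitem{BiNo} G. Binyamini and D. Novikov, \emph{Wilkie's conjecture for restricted elementary functions}, Ann. of Math. 186 (2017), 237--275.

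\bibitem{BoKa} E. Bombieri and N. M. Katz, \emph{A note on lower bounds for Frobenius traces}, Enseign. Math. 56 (2010), 203--227.

\bibitem{BoPi} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{Br} W. D. Brownawell, \emph{Local Diophantine Nullstellen inequalities}, J. Amer. Math. Soc. 1 (1988), 311--322.

\bibitem{Bu18} Y. Bugeaud, \emph{Linear Forms in Logarithms and Applications}, European Mathematical Society, 2018.

\bibitem{Bu21} Y. Bugeaud, \emph{Fractional parts of powers of real algebraic numbers}, arXiv:2101.08989.

\bibitem{Cha} M. Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France 117 (1989), 305--318.

\bibitem{Chu} G. V. Chudnovsky, \emph{Linear forms in logarithms of rational numbers: an ineffective measure with the best possible exponent}, arXiv:2611.30820.

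\bibitem{CZ} P. Corvaja and U. Zannier, \emph{On the rational approximations to the powers of an algebraic number: solution of two problems of Mahler and Mend\`es France}, Acta Math. 193 (2004), 175--191.

\bibitem{Ev} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984), 225--244.

\bibitem{EF} J.-H. Evertse and R. G. Ferretti, \emph{A further improvement of the Quantitative Subspace Theorem}, Ann. of Math. 177 (2013), 513--590.

\bibitem{Ha} P. Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. 24 (2018), 1633--1675.

\bibitem{KPS} T. Krick, L. M. Pardo and M. Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. 109 (2001), 521--598.

\bibitem{Mah} K. Mahler, \emph{On the fractional parts of the powers of a rational number (II)}, Mathematika 4 (1957), 122--124.

\bibitem{MST} M. Mignotte, T. N. Shorey and R. Tijdeman, \emph{The distance between terms of an algebraic recurrence sequence}, J. reine angew. Math. 349 (1984), 63--76.

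\bibitem{OA} OpenAI, \emph{The irrationality exponent of $\pi$ is $2$}, preprint, September 2026.

\bibitem{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. 133 (2006), 591--616.

\bibitem{PS} A. J. van der Poorten and H. P. Schlickewei, \emph{Additive relations in fields}, J. Austral. Math. Soc. Ser. A 51 (1991), 154--170.

\bibitem{Sa} R. Salem, \emph{Algebraic Numbers and Fourier Analysis}, Heath, Boston, 1963.

\bibitem{Wi} A. J. Wilkie, \emph{Rational points on definable sets}, in: O-minimality and Diophantine Geometry, Cambridge University Press, 2015, 41--65.

\bibitem{Yu} K. Yu, \emph{$p$-adic logarithmic forms and group varieties III}, Forum Math. 19 (2007), 187--280.

\end{thebibliography}

\end{document}
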